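\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{probl}{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[A short proof of a moment criterion]{A short proof of the moment criterion for\\ algebras generated by a Hilbertian seminormed space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

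\begin{abstract}
Let $A$ be a unital commutative real algebra generated by a vector space $V$ with a Hilbertian seminorm $q$. Infusino, Kuhlmann, Kuna and Michalski characterized the linear functionals on $A$ that are represented by a Radon measure on the characters which are $q$--continuous on $V$. We give a short, self-contained proof of their criterion and of its localized version. The functional is written as a series of functionals, each positive on a compact set, and the Riesz representation theorem is applied term by term. No projective system and no extension or compactness theorem for measures is needed.
\end{abstract}
\maketitle

\section*{Introduction}

\noindent
Let $A$ be a unital commutative $\RR$--algebra generated by a linear subspace $V$. Its \emph{character space} $X(A)$ is the set of unital homomorphisms $A\to\RR$, with the topology of pointwise convergence. For $a\in A$ and $\alpha\in X(A)$ put $\hat a(\alpha):=\alpha(a)$. A \emph{representing measure} for a linear functional $L$ on $A$ is a finite Radon measure $\nu$ on $X(A)$, i.e.\ a finite non-negative Borel measure that is inner regular with respect to compact sets, such that
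\[
\hat a\in L^1(\nu)\quad\text{and}\quad L(a)=\int\hat a\dd\nu\qquad\text{for all }a\in A.
\]
We say that $\nu$ is \emph{carried by} a Borel set $Y$ if the complement of $Y$ is $\nu$--null. This note concerns the following instance of the moment problem.

\begin{probl}
Let $q$ be a seminorm on $V$ and $L$ a linear functional on $A$ with $L(1)=1$. When does $L$ have a representing measure carried by
\[
X_q:=\{\alpha\in X(A):\alpha|_V\text{ is $q$--continuous}\}\,?
\]
\end{probl}

Questions of this kind were first studied for nuclear spaces, see e.g.\ \cite{KM60}, \cite{BS71} and \cite{BY75}. Schm\"udgen \cite{Sch18} obtained sufficient conditions in the nuclear case by constructing a cylinder measure and applying Minlos' theorem. For compactly supported measures, see \cite{IKKMc} and the recent \cite{At26}. When $q$ is Hilbertian, a necessary and sufficient condition is given by the main theorem of Infusino, Kuhlmann, Kuna and Michalski \cite[Theorem~2.5]{IKKM}. The restrictions of $L$ to the subalgebras $S$ generated by finitely many elements of $V$ must have representing measures $\nu_S$ which are concentrated with respect to a Hilbertian seminorm of finite trace relative to $q$.

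The difficulty is that the $\nu_S$ need not be marginals of one another. The proof in \cite{IKKM}, the only one known to us, first derives a Prokhorov condition from a Gaussian estimate. It then appeals to the main result of the earlier article \cite{IKKMp}. There $X(A)$ is realized as a projective limit, the $\nu_S$ are replaced by an exact projective system of representing measures, and Prokhorov's extension theorem is applied.

We prove the criterion, together with its localized version \cite[Theorem~2.8]{IKKM}, in Theorem~\ref{main}. The proof leaves the $\nu_S$ incompatible and takes limits only of real numbers. We cut each $\nu_S$ into the shells on which the dual norm lies in $[n-1,n)$, and we let $L_n(a)$ be the limit, along an ultrafilter, of the integral of $\hat a$ over the $n$--th shell. The Cauchy--Schwarz inequality gives $L=\sum_nL_n$. Each $L_n$ is positive on a compact subset of $X_q$, so it has a representing measure $\mu_n$, and $\sum_n\mu_n$ represents~$L$. This replaces everything that \cite{IKKM} imports from \cite{IKKMp}. It also removes the separate argument locating the measure, since $\sum_n\mu_n$ is carried by $X_q$ by construction. Beyond basic integration theory, we use only ultrafilters and the theorems of Tychonoff, Hahn--Banach and Riesz, the last on compact spaces.

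The ingredients have classical sources. Lemma~\ref{tail} is a form of Minlos' lemma \cite{Mi59}. Its proof is the Gaussian averaging argument of \cite{Ko59}, \cite{Um65} and \cite[Lemma~1.6]{IKKM}, which we merely shorten. The necessity of the condition follows, as in \cite{IKKM}, the usual argument for Sazonov's theorem \cite{Sa58}, here with the familiar weight $(1+\|\alpha\|^2)^{-1}$. Cutting a tight family along an increasing sequence of compact sets is a known way to prove Prokhorov's compactness theorem, cf.\ \cite[Section~8.6]{Bo07}. Our contribution is to carry out this cutting on the moments, where it does not matter that the $\nu_S$ live on different spaces and are incompatible.

Section~\ref{sec:prelim} fixes the notation and recalls the moment problem on a compact set. Section~\ref{sec:main} contains the proof of the criterion and its consequence for nuclear spaces. The phrase ``with support contained in $X_q$'' in \cite{IKKM} has to be read as ``carried by $X_q$'', which is what is proved there. The Appendix shows that the criterion would be false for the closed support.

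\section{Preliminaries}\label{sec:prelim}

Let $\cW$ be the set of finite dimensional subspaces of $V$. We write $\gen W$ for the unital subalgebra generated by $W$ and set $J:=\{\gen W:W\in\cW\}$. We fix an arbitrary subset $Q\subseteq A$ and, for each unital subalgebra $S$ of $A$, consider the closed set
\[
K(S):=\{\alpha\in X(S):\alpha(a)\geq0\text{ for all }a\in Q\cap S\}.
\]
For $Q=\emptyset$ this is all of $X(S)$.

\subsection{Hilbertian seminorms and dual norms}\

A seminorm is \emph{Hilbertian} if it comes from a symmetric positive semidefinite bilinear form. From now on $q$ denotes a Hilbertian seminorm on $V$.

\begin{dfn}
Let $p$ be a Hilbertian seminorm on $V$. If $\ker(q)\subseteq\ker(p)$, the \emph{trace} $\tr(p/q)$ is the supremum of $\sum_ip(e_i)^2$ over all finite $q$--orthonormal families $e_1,\dots,e_d$ in $V$. Otherwise $\tr(p/q):=\infty$.
\end{dfn}

For a subspace $W\subseteq V$ and a character $\alpha$ of a subalgebra containing $W$, put
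\[
\|\alpha\|_W:=\sup\{|\alpha(v)|:v\in W,\ q(v)\leq1\}\in[0,\infty].
\]
This is a lower semicontinuous, hence Borel, function of $\alpha$. For $0\le r<\infty$ we have $\|\alpha\|_W\leq r$ if and only if $|\alpha(v)|\leq rq(v)$ for all $v\in W$. In particular, $X_q=\{\alpha\in X(A):\|\alpha\|_V<\infty\}$. If $E$ is the span of a $q$--orthonormal family $e_1,\dots,e_d$, then
\begin{equation}\label{parseval}
\|\alpha\|_E^2=\sum_{i=1}^d\alpha(e_i)^2 .
\end{equation}

\subsection{Compact sets of characters}\

Every $a\in A$ is a polynomial in finitely many elements of $V$. Fix such an expression and let $W_a\in\cW$ be the span of these elements. Estimating the polynomial term by term gives, for each $n\in\NN=\{1,2,\dots\}$, a constant $c_{a,n}$ such that
\begin{equation}\label{bound}
|\alpha(a)|\leq c_{a,n}\quad\text{whenever }W_a\subseteq W\subseteq V,\ \alpha\in X(\gen W),\ \|\alpha\|_W\leq n .
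\end{equation}
Taking $W=V$, we see that
\[
K_n:=\{\alpha\in K(A):\|\alpha\|_V\leq n\}
\]
is a closed subset of $\prod_{a\in A}[-c_{a,n},c_{a,n}]$, and so it is compact. The union of the sets $K_n$ is $K(A)\cap X_q$.

The next lemma is the well-known compact case of the Riesz--Haviland theorem.

\begin{lem}\label{riesz}
Let $C\subseteq X(A)$ be compact and let $\Lambda$ be a linear functional on $A$ such that $\Lambda(a)\geq0$ whenever $\hat a\geq0$ on $C$. Then $\Lambda$ has a representing measure carried by $C$.
\end{lem}

\begin{proof}
If $C=\emptyset$, then $\Lambda=0$ and we take the zero measure. Otherwise the hypothesis gives $\Lambda(1)\ge0$ and $\Lambda(a)\leq\Lambda(1)\max_C\hat a$ for all $a\in A$. Hence $\hat a|_C\mapsto\Lambda(a)$ is well defined. By the Hahn--Banach theorem it extends to a linear functional on $\mathcal C(C,\RR)$ dominated by $f\mapsto\Lambda(1)\max_Cf$. The extension is non-positive on non-positive functions, so the Riesz representation theorem applies.
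\end{proof}

\section{Main results}\label{sec:main}

We first turn the concentration condition into a tail bound for the dual norm. The representing measure is then built from this bound alone.

\subsection{Concentration and tails}\

\begin{dfn}[{\cite[Definition~2.1]{IKKM}}]
Let $p$ be a seminorm on $V$. A family $\{\nu_S:S\in J\}$ of Radon probability measures on the spaces $X(S)$ is \emph{$p$--concentrated} if for every $\varepsilon>0$ there is $\delta>0$ such that
\begin{equation}\label{conc}
\nu_S(\{\alpha:|\alpha(v)|\geq1\})\leq\varepsilon\quad\text{for all $S\in J$ and $v\in S\cap V$ with $p(v)\leq\delta$.}
\end{equation}
\end{dfn}

For $W\in\cW$ we abbreviate $\nu_W:=\nu_{\gen W}$.

\begin{lem}\label{tail}
If $\{\nu_S:S\in J\}$ is $p$--concentrated for a Hilbertian seminorm $p$ with $\tr(p/q)<\infty$, then
\[
\rho_n:=\sup_{W\in\cW}\nu_W(\{\alpha:\|\alpha\|_W\geq n\})\longrightarrow0\qquad\text{as }n\to\infty.
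\]
\end{lem}

\begin{proof}
Let $\varepsilon,\delta$ be as in \eqref{conc}, $n\in\NN$ and $W\in\cW$. Choose a $q$--orthonormal basis $e_1,\dots,e_d$ of a complement of $N:=W\cap\ker(q)$ in $W$. All multiples of a vector $v\in N$ lie in $\ker(p)$, so concentration gives $\nu_W(\{|\hat v|\geq1/k\})=0$ for all $k\in\NN$. As $N$ is finite dimensional, $\nu_W$--almost every $\alpha$ vanishes on $N$. For these $\alpha$ we have $\|\alpha\|_W^2=\sum_i\alpha(e_i)^2$ by \eqref{parseval}.

Let $g_1,g_2,\dots$ be independent standard normal variables and $G:=\frac2n\sum_{i=1}^dg_ie_i$. Then $\EE\,p(G)^2=4n^{-2}\sum_ip(e_i)^2\leq4n^{-2}\tr(p/q)$. For $\alpha$ as above, $\alpha(G)$ has the law of $\frac2n\|\alpha\|_W\,g_1$. Thus $\|\alpha\|_W\geq n$ implies
\[
\PP(|\alpha(G)|\geq1)\geq\PP(|g_1|\geq\tfrac12)\geq1-(2\pi)^{-1/2}>\tfrac12 .
\]
Fubini's theorem, \eqref{conc} and Markov's inequality now give
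\begin{align*}
\tfrac12\,\nu_W(\{\alpha:\|\alpha\|_W\geq n\})&\leq\EE\,\nu_W(\{\alpha:|\alpha(G)|\geq1\})\\
&\leq\varepsilon+\PP(p(G)>\delta)\leq\varepsilon+\frac{4\,\tr(p/q)}{\delta^2n^2}.
\end{align*}
The last bound does not depend on $W$, so $\limsup_n\rho_n\leq2\varepsilon$.
\end{proof}

\subsection{The criterion for a Hilbertian seminorm}\

\begin{thm}\label{main}
Let $A$ be a unital commutative $\RR$--algebra generated by a linear subspace $V$, let $q$ be a Hilbertian seminorm on $V$, and let $Q\subseteq A$. For a linear functional $L$ on $A$ with $L(1)=1$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $L$ has a representing measure carried by $K(A)\cap X_q$.
\item There are a Hilbertian seminorm $p$ on $V$ with $\tr(p/q)<\infty$ and, for each $S\in J$, a representing measure $\nu_S$ for $L|_S$ carried by $K(S)$, such that $\{\nu_S:S\in J\}$ is $p$--concentrated.
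\end{enumerate}
\end{thm}

\begin{proof}
(ii)$\Rightarrow$(i). Since $\cW$ is directed by inclusion, there is an ultrafilter $\cU$ on $\cW$ containing $\{W:W\supseteq W_0\}$ for every $W_0\in\cW$. We say that a statement holds \emph{for most $W$} if it holds on a set in $\cU$. For instance, a given $a\in A$ lies in $\gen W$ for most~$W$. Real numbers $t_W$ which are defined and uniformly bounded for most $W$ have a limit $\lim_{\cU}t_W$. Such limits respect sums, products and non-strict inequalities.

For $a\in\gen W$ and a Borel set $D\subseteq X(\gen W)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\Bigl|\int_D\hat a\dd\nu_W\Bigr|\leq\sqrt{L(a^2)\,\nu_W(D)}\leq\sqrt{L(a^2)}.
\end{equation}
So for each $n\in\NN$ we can define a linear functional $L_n$ on $A$ by
\[
L_n(a):=\lim_{\cU}\int_{D_{W,n}}\hat a\dd\nu_W,\qquad
D_{W,n}:=\{\alpha\in K(\gen W):n-1\leq\|\alpha\|_W<n\}.
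\]
The sets $D_{W,1},\dots,D_{W,m}$ are disjoint, and the complement of their union has $\nu_W$--measure at most $\rho_m$. Applying \eqref{cs} to this complement and passing to the limit along $\cU$, we get $|L(a)-\sum_{n=1}^mL_n(a)|\leq\sqrt{L(a^2)\rho_m}$. Hence, by Lemma~\ref{tail},
\begin{equation}\label{series}
L(a)=\sum_{n=1}^\infty L_n(a)\qquad\text{for all }a\in A.
\end{equation}

By Lemma~\ref{positive} below and Lemma~\ref{riesz}, each $L_n$ has a representing measure $\mu_n$ carried by $K_n$. The Borel measure $\nu:=\sum_n\mu_n$ is carried by $K(A)\cap X_q$ and has mass $\sum_nL_n(1)=1$. It is inner regular, being the increasing limit of its inner regular partial sums. By \eqref{series}, $\int\hat a^2\dd\nu=\sum_nL_n(a^2)=L(a^2)<\infty$. Therefore $\hat a\in L^1(\nu)$ and $\int\hat a\dd\nu=\sum_nL_n(a)=L(a)$ for all $a\in A$.

\smallskip
(i)$\Rightarrow$(ii). Let $\nu$ be a measure as in (i), and let $\nu_S$ be its image under the continuous restriction map $X(A)\to X(S)$. Then $\nu_S$ is a Radon measure, represents $L|_S$ and is carried by $K(S)$. The formula
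\[
p(v)^2:=\int_{X_q}\frac{\alpha(v)^2}{1+\|\alpha\|_V^2}\dd\nu(\alpha)
\]
defines a Hilbertian seminorm $p\leq q$ on $V$. By \eqref{parseval}, $\sum_i\alpha(e_i)^2\leq\|\alpha\|_V^2$ for every finite $q$--orthonormal family, so $\tr(p/q)\leq1$. Given $\varepsilon>0$, choose $n$ with $\nu(X(A)\setminus K_n)\leq\varepsilon/2$. For $S\in J$ and $v\in S\cap V$ we have
\[
\nu_S(\{\alpha:|\alpha(v)|\geq1\})\leq\frac\varepsilon2+\int_{K_n}\hat v^2\dd\nu\leq\frac\varepsilon2+(1+n^2)\,p(v)^2 .
\]
Thus \eqref{conc} holds with $\delta:=\sqrt{\varepsilon/(2+2n^2)}$.
\end{proof}

\begin{lem}\label{positive}
If $a\in A$ and $\hat a\geq0$ on $K_n$, then $L_n(a)\geq0$.
\end{lem}

\begin{proof}
Suppose that $L_n(a)<-\eta$ for some $\eta>0$. Then $\int_{D_{W,n}}\hat a\dd\nu_W<-\eta$ for most~$W$. Since $\nu_W(D_{W,n})\leq1$, for each such $W$ there is $\alpha_W\in D_{W,n}$ with $\alpha_W(a)<-\eta$. By \eqref{bound}, the limit $\alpha(b):=\lim_{\cU}\alpha_W(b)$ exists for every $b\in A$. For fixed $b,c\in A$, $\lambda\in\RR$, $u\in Q$ and $v\in V$, the relations
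\begin{gather*}
\beta(1)=1,\qquad\beta(b+\lambda c)=\beta(b)+\lambda\beta(c),\qquad\beta(bc)=\beta(b)\beta(c),\\
\beta(u)\geq0,\qquad|\beta(v)|\leq nq(v)
\end{gather*}
hold with $\beta=\alpha_W$ for most $W$, and hence with $\beta=\alpha$. So $\alpha\in K_n$ and $\alpha(a)\leq-\eta$, a contradiction.
\end{proof}

\begin{rem}\
\begin{enumerate}
\item For $Q=\emptyset$, Theorem~\ref{main} is \cite[Theorem~2.5]{IKKM}. For a quadratic module $Q$ it is \cite[Theorem~2.8]{IKKM}, where $K(S)$ is denoted by $K_{Q\cap S}$. The hypothesis $K(A)\cap X_q\neq\emptyset$ made there is not needed.
\item The construction of $\nu$ uses concentration and the Hilbertian structure only through $\rho_n\to0$. So, for an arbitrary seminorm $q$, (i) holds if and only if the $L|_S$ have representing measures carried by $K(S)$ with $\rho_n\to0$. For the necessity, take the images of $\nu$ and use $\|\alpha\|_W\leq\|\alpha\|_V$.
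\end{enumerate}
\end{rem}

\subsection{The case of a nuclear space}\

Suppose that $V$ is \emph{nuclear}. This means that its topology is given by a directed family $\cP$ of Hilbertian seminorms in which every $p$ has finite trace relative to some $q\in\cP$. Theorem~\ref{main} yields the usual sufficient condition in this setting, cf.\ \cite[Theorem~13]{Sch18} and \cite[Corollary~2.20]{IKKM}.

\begin{cor}
Let $L$ be a linear functional on $A$ with $L(1)=1$ such that, for each $S\in J$, the restriction $L|_S$ has a representing measure $\nu_S$ carried by $K(S)$. Assume that there are $p\in\cP$ and $C>0$ with $L(v^2)\leq Cp(v)^2$ for all $v\in V$. Then, for every $q\in\cP$ with $\tr(p/q)<\infty$, the functional $L$ has a representing measure carried by $K(A)\cap X_q$.
\end{cor}

\begin{proof}
For $v\in S\cap V$, Markov's inequality gives $\nu_S(\{|\hat v|\geq1\})\leq L(v^2)\leq Cp(v)^2$. So $\{\nu_S:S\in J\}$ is $p$--concentrated and Theorem~\ref{main} applies.
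\end{proof}

\section{Appendix: the meaning of support}

The introduction of \cite{IKKM} defines the support of a Radon measure as the smallest closed set carrying it. For closed sets such as $K(S)$, containing the support is the same as carrying the measure. However, $X_q$ need not be closed, and the proof of \cite[Theorem~2.5]{IKKM} establishes $\nu(X_q)=1$. The following example shows that one cannot require the closed support to lie in $X_q$.

Let $A=\RR[x_1,x_2,\dots]$ and $Q=\emptyset$. Let $V$ be the span of the $x_i$ and $q$ the norm that makes them orthonormal. Then $X(A)=\RR^\NN$ and $X_q=\ell^2$. Let $\mu$ be the law of a sequence of independent $\{0,1\}$--valued random variables, the $i$--th of which equals $1$ with probability $2^{-i}$, and put $L(a):=\int\hat a\dd\mu$. By the Borel--Cantelli lemma $\mu$ is carried by $\ell^2$, so $L$ satisfies both conditions of Theorem~\ref{main}.

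Now let $\nu$ be any representing measure for $L$. Since $L((x_i^2-x_i)^2)=0$ for all $i$, it is carried by $\{0,1\}^\NN$. Hence
\[
\nu(\{\alpha:\alpha(x_1)=\dots=\alpha(x_k)=1\})=L(x_1\cdots x_k)>0\qquad\text{for all }k\in\NN .
\]
Every neighbourhood of $(1,1,\dots)$ contains one of these sets. So this point belongs to the closed support of $\nu$, although it is not in $\ell^2$.

\end{document}
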